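\documentclass[parskip=half]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[linktocpage=true,colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HZ}{\mathbb{H}Z}
\newcommand{\h}{\mathrm{H}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\Span}{span}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Totally geodesic surfaces and the local inhomogeneity of deformed c-map spaces}
\author{Claude}
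\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cort\'es, Gil-Garc\'ia and Saha that one-loop deformed c-map spaces are never locally homogeneous. Such a space is foliated by totally geodesic surfaces whose Gauss curvature is a strictly monotone function of the dilaton. Hence every local Killing field preserves the dilaton.
\end{abstract}

\tableofcontents

\section{Introduction}

The supergravity c-map \cite{FS} turns a projective special K\"ahler manifold into a quaternionic K\"ahler manifold of negative scalar curvature. Its one-loop deformation \cite{RSV,ACDM} places the resulting metric in a family $g^c$, $c\ge 0$, which contains many complete examples \cite{CDS}. The metric $g^0$ can be homogeneous or even symmetric, but this does not survive the deformation. In dimension four this is visible in the curvature computed by Cort\'es and Saha \cite{CS}, and in that case the isometries are known to preserve the dilaton coordinate $\rho$ \cite{CST21}. The deformations of $\mathrm{SU}(n+1,2)/\mathrm{S}(\mathrm{U}(n+1)\times\mathrm{U}(2))$ were treated in \cite{CST21,CST22}. Finally, Cort\'es, Gil-Garc\'ia and Saha \cite{CGS} proved that $g^c$ is not locally homogeneous for any $c>0$ and any special K\"ahler data. They compute the curvature tensor of the rigid c-map, carry it through the HK/QK correspondence by the formula of \cite{CST22}, and analyse nine coefficients in the expansion of a derivative of its squared norm in powers of $c$.

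The aim of this note is to prove their theorem using only the curvature of one explicit surface, see Theorem~\ref{thm:main}. Freezing all but two of the coordinates in the standard expression for $g^c$ (Proposition~\ref{prop:form}) gives a surface whose metric does not depend on the special K\"ahler data. This surface is totally geodesic, so the tangential part of any Killing field is a Killing field of the surface (Lemma~\ref{lem:tangential}). Its Gauss curvature is $-2-2\rho^3/(\rho+2c)^3$ (Lemma~\ref{lem:gauss}), so every Killing field must annihilate $\rho$. We also recover the cohomogeneity one corollary of \cite{CGS}, with a proof of completeness that avoids the structure theory and classification of homogeneous spaces used there, see Corollary~\ref{cor:cohom}.

The principle that Killing fields project to Killing fields of totally geodesic submanifolds is classical \cite[Chapter~VII, \S 8]{KN}. The function in Lemma~\ref{lem:gauss} occurs as a sectional curvature of the four-dimensional metric in \cite{CS}. For $c=0$, our surfaces include the hyperbolic factors of the totally geodesic submanifold $\C\mathrm{H}^1\times\bar M$ pointed out in \cite{ACDM} and used in \cite{CGS} to show that quaternionic hyperbolic space is not a c-map space. What we add is the observation that these surfaces are totally geodesic for all $c$ and in all dimensions, and that they alone decide the question.

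\section{Background}

This section fixes the definitions, which are those of \cite{CGS}, and records the shape of the deformed metric.

\subsection{Special K\"ahler geometry and the rigid c-map}

\begin{mydef}
A \emph{conical affine special K\"ahler (CASK) manifold} $(M,g,J,\nabla,\xi)$ consists of a connected pseudo-K\"ahler manifold $(M,g,J)$, with K\"ahler form $\omega=g(J\cdot,\cdot)$ and Levi-Civita connection $D$, a flat torsion-free connection $\nabla$ and a vector field $\xi$, such that
\begin{itemize}
\item $\nabla\omega=0$, $\d^\nabla J=0$ and $D\xi=\nabla\xi=\mathrm{id}$,
\item $g$ is negative definite on $\Span\{\xi,J\xi\}$ and positive definite on its orthogonal complement.
\end{itemize}
As usual, $\xi$ and $J\xi$ are assumed to generate a principal $\C^\times$-action. The quotient $\bar M$ is the associated \emph{projective special K\"ahler manifold}.
\end{mydef}

Write $\dim M=2n+2$, $n\ge0$, and $r:=\sqrt{-g(\xi,\xi)}$. The connection $\nabla$ splits the tangent bundle of $N:=T^*M$ into a horizontal and a vertical part. The \emph{rigid c-map} is a pseudo-hyper-K\"ahler structure $(g_N,I_1,I_2,I_3)$ on $N$ with
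\[
g_N=g\oplus g^{-1},\qquad I_1=J\oplus J^*
\]
in this splitting. Let $Z$ be the horizontal lift of $-J\xi$, let $\HZ:=\Span\{Z,I_1Z,I_2Z,I_3Z\}$ and let $\omega_1:=g_N(I_1\cdot,\cdot)$.

\subsection{The deformed supergravity c-map}

Fix $c\ge0$. On the open set $\{r^2>c\}\subset N$ put
\begin{gather*}
f_Z:=\tfrac12(r^2-c),\qquad f_\h:=-\tfrac12(r^2+c),\qquad \omega_\h:=\omega_1+\d\iota_Zg_N,\\
g_\h:=\frac12\left(\frac1{f_Z}\,g_N|_{(\HZ)^\perp}+\frac{f_\h}{f_Z^2}\,g_N|_{\HZ}\right).
\end{gather*}
The overall factor $\frac12$ is a normalisation and has no effect on Killing fields. Let $P$ be a circle bundle over this set, with generator $X_P$ and a connection $\eta$ of curvature $\omega_\h$. Set $Z_P:=\tilde Z+f_\h X_P$, where $\tilde Z$ is the $\eta$-horizontal lift of $Z$.

\begin{mydef}\label{def:cmap}
The \emph{supergravity c-map space} with parameter $c$ is the twist $\bar N^c:=P/\langle Z_P\rangle$, with the metric $g^c$ whose pullback to $P$ agrees with that of $g_\h$ on $\ker\eta$. It is called \emph{deformed} if $c>0$. The \emph{dilaton} is the function $\rho\colon\bar N^c\to(0,\infty)$ induced by $r^2-c$.
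\end{mydef}

This is Macia and Swann's description \cite{MS} of the HK/QK correspondence \cite{Haydys,ACM}, and $g^c$ is a positive definite quaternionic K\"ahler metric. We need only the following property.

\begin{prop}\label{prop:form}
Around each point of $\bar N^c$ there are coordinates $(\rho,\phi,y^1,\dots,y^{4n+2})$ in which
\begin{equation}\label{eq:form}
g^c=\frac1{4\rho^2}\left(\frac{\rho+2c}{\rho+c}\,\d\rho^2+\frac{\rho+c}{\rho+2c}\,(\d\phi+\alpha)^2\right)+h,
\end{equation}
where $\alpha=\sum\alpha_i(y)\,\d y^i$ and $h=\sum h_{ij}(\rho,y)\,\d y^i\d y^j$.
\end{prop}

This is not new. The one-loop deformed Ferrara--Sabharwal metric is customarily written in exactly this form \cite{ACDM}, \cite[Section~3.2]{CDS}, with $y$ consisting of coordinates on $\bar M$ and the fibre coordinates $\zeta^I,\tilde\zeta_I$, and with $\alpha=\sum(\zeta^I\d\tilde\zeta_I-\tilde\zeta_I\d\zeta^I)+c\,\d^c\mathcal K$ for a K\"ahler potential $\mathcal K$ of $\bar M$. A reader who takes that formula as the definition may go straight to Section~\ref{sec:killing}. To be self-contained, we check \eqref{eq:form} from Definition~\ref{def:cmap}.

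\begin{proof}
Choose local coordinates $(r,\psi,x)$ on $M$ with $\xi=r\partial_r$ and $-J\xi=\partial_\psi$, where $x$ are coordinates on $\bar M$. The one-form $\beta:=r^{-2}g(J\xi,\cdot)$ is $\C^\times$-invariant, with $\beta(\partial_r)=0$ and $\beta(\partial_\psi)=1$. Hence $\beta=\d\psi+\beta_0$, where $\beta_0$ involves only $x$. Add fibre coordinates $p$ on $N$ with respect to a $\nabla$-parallel coframe. Then $Z=\partial_\psi$, $I_1Z=r\partial_r$, $\iota_Zg_N=-r^2\beta$ and $\iota_{I_1Z}g_N=-r\,\d r$. Splitting off the plane $\Span\{Z,I_1Z\}\subset\HZ$ orthogonally gives
\begin{equation}\label{eq:gH}
g_\h=-\frac{f_\h}{2f_Z^2}\,(\d r^2+r^2\beta^2)+h,
\end{equation}
where $h$ is quadratic in $\d x$ and $\d p$.

The horizontal part of $\omega_1$ is $\omega$, and $2\omega=\d(r^2\beta)$ because $D(J\xi)=J$. The vertical part is $\pm\omega^{-1}$. It has constant coefficients because $\nabla\omega=0$, so it equals $\d\lambda$ for a one-form $\lambda$ involving only $p$. Thus $\omega_\h=\d(\lambda-\frac12r^2\beta)$, and $P$ has a local fibre coordinate $s$ with
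\[
X_P=\partial_s,\qquad \eta=\d s+\lambda-\tfrac12r^2\beta,\qquad Z_P=\partial_\psi-\tfrac c2\,\partial_s.
\]
To obtain the pullback of $g^c$ to $P$, project along $Z_P$ onto $\ker\eta$ and apply $g_\h$. In \eqref{eq:gH} this leaves $\d r$ and $h$ unchanged and replaces $\beta$ by
\[
\beta-f_\h^{-1}\eta=-f_\h^{-1}\big(\d s+\lambda+\tfrac c2\beta\big).
\]
The slices $\{\psi=\mathrm{const}\}$ are transverse to $Z_P$, so they serve as charts of $\bar N^c$. On such a slice,
\[
g^c=-\frac{f_\h}{2f_Z^2}\,\d r^2-\frac{r^2}{2f_Z^2f_\h}\big(\d s+\lambda+\tfrac c2\beta_0\big)^2+h.
\]
Substituting $r^2=\rho+c$, $f_Z=\frac12\rho$ and $f_\h=-\frac12(\rho+2c)$ gives \eqref{eq:form}, with $\phi=4s$, $y=(x,p)$ and $\alpha=4\lambda+2c\beta_0$.
\end{proof}

\section{Killing fields}\label{sec:killing}

\subsection{A family of surfaces}

In a chart as in Proposition~\ref{prop:form}, let $\Sigma$ be any of the surfaces $\{y=\mathrm{const}\}$. We write $|_\Sigma$ for pullback to $\Sigma$. The induced metric is
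\begin{equation}\label{eq:surface}
g_\Sigma=\frac1{4\rho^2}\left(\frac{\rho+2c}{\rho+c}\,\d\rho^2+\frac{\rho+c}{\rho+2c}\,\d\phi^2\right).
\end{equation}
Put $\theta:=\d\phi+\alpha$. By \eqref{eq:form}, every vector field $X$ splits into parts tangent and normal to these surfaces as
\[
X=X^\top+X^\perp,\qquad X^\top=\d\rho(X)\,\partial_\rho+\theta(X)\,\partial_\phi,\qquad \d\rho(X^\perp)=\theta(X^\perp)=0.
\]

\begin{lem}\label{lem:tangential}
The surface $\Sigma$ is totally geodesic. If $X$ is a local Killing field of $g^c$, then $X^\top$ restricts to a local Killing field of $g_\Sigma$.
\end{lem}

\begin{proof}
Let $Y$ be a vector field with $\d\rho(Y)=\theta(Y)=0$. Then $\calL_Y\rho=0$, and $\calL_Y\theta=\iota_Y\d\alpha$ is a linear combination of the $\d y^i$. Since $h$ is quadratic in the $\d y^i$, each term of $\calL_Yh$ also retains a factor $\d y^i$. As $\d y^i|_\Sigma=0$, equation \eqref{eq:form} gives $(\calL_Yg^c)|_\Sigma=0$. This holds for all normal fields $Y$, which says that the second fundamental form vanishes. If $X$ is Killing, taking $Y=X^\perp$ yields
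\[
\calL_{X^\top}g_\Sigma=(\calL_Xg^c)|_\Sigma-(\calL_{X^\perp}g^c)|_\Sigma=0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:gauss}
For $c>0$, the Gauss curvature of $g_\Sigma$ is
\[
\kappa(\rho)=-2-2\left(\frac{\rho}{\rho+2c}\right)^3.
\]
In particular, $\kappa'(\rho)=-12c\rho^2(\rho+2c)^{-4}$ vanishes nowhere.
\end{lem}

\begin{proof}
In the coordinate $t=1/\rho$, the metric \eqref{eq:surface} is $\frac14(F^{-1}\d t^2+F\,\d\phi^2)$, where
\[
F(t)=t^2\,\frac{1+ct}{1+2ct}=\frac{t^2}2+\frac t{4c}-\frac1{8c^2}+\frac1{8c^2(1+2ct)}.
\]
Any metric $F(t)^{-1}\d t^2+F(t)\,\d\phi^2$ has Gauss curvature $-\frac12F''$. Taking the factor $\frac14$ into account, we get $\kappa=-2F''=-2-2(1+2ct)^{-3}$.
\end{proof}

\subsection{Local inhomogeneity}

\begin{mydef}
A Riemannian manifold is \emph{locally homogeneous} if each of its tangent spaces is spanned by the values of locally defined Killing fields.
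\end{mydef}

\begin{thm}\label{thm:main}
Let $(M,g,J,\nabla,\xi)$ be any CASK manifold, let $c>0$, and let $(\bar N^c,g^c)$ be the deformed supergravity c-map space. Then every Killing field $X$ defined on an open subset of $\bar N^c$ satisfies $\d\rho(X)=0$. In particular, neither $(\bar N^c,g^c)$ nor any non-empty open subset of it is locally homogeneous.
\end{thm}

\begin{proof}
Take a point in the domain of $X$ and a surface $\Sigma$ through it. By Lemma~\ref{lem:tangential}, $X^\top$ is a Killing field of $g_\Sigma$, so it annihilates the Gauss curvature:
\[
0=X^\top(\kappa)=\kappa'(\rho)\,\d\rho(X).
\]
Lemma~\ref{lem:gauss} gives $\d\rho(X)=0$. At every point, the values of local Killing fields therefore lie in the hyperplane $\ker\d\rho$.
\end{proof}

\begin{rem}
The proof in \cite{CGS} shows that the norm of the curvature tensor is non-constant. We do not study that particular invariant, but the two lemmata do show that no non-empty open subset is curvature homogeneous. Indeed, since $\Sigma$ is totally geodesic, $T_q\Sigma$ is invariant under the curvature tensor. It is therefore a critical point of the sectional curvature on the Grassmannian of planes in $T_q\bar N^c$, with critical value $\kappa(\rho(q))$. If the curvature tensors at all points of an open set were orthogonally equivalent, a single smooth function on the Grassmannian would have an interval of critical values, contrary to Sard's theorem. In particular, local isometries cannot act transitively on any such set.
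\end{rem}

For the application to cohomogeneity we need one known result, which played no part above. Let $\Aut(M)$ be the automorphism group of the CASK structure. If $\bar M$ is simply connected and $\Aut(M)$ acts transitively on it, then $\Aut(M)\ltimes\Heis_{2n+3}$ acts on $\bar N^c$ by isometries, and its orbits are the level sets of $\rho$. This is due to \cite{CST21,CRT,MaSa}, and the same input is used in \cite{CGS}.

\begin{cor}\label{cor:cohom}
Suppose that $\bar M$ is simply connected and that $\Aut(M)$ acts transitively on $\bar M$. Then, for every $c>0$, the manifold $(\bar N^c,g^c)$ is complete and its full isometry group acts with cohomogeneity exactly one.
\end{cor}

\begin{proof}
The orbits of the isometry group contain level sets of $\rho$, and by Theorem~\ref{thm:main} they are tangent to $\ker\d\rho$. So they have codimension one.

Let $(q_k)$ be a Cauchy sequence. By \eqref{eq:form} we have $|\d\log\rho|\le2$, so $\rho(q_k)$ converges to some $\rho_0>0$. Choose a point $q$ with $\rho(q)=\rho_0$, and $\varepsilon>0$ such that the closed ball $\bar B(q,2\varepsilon)$ is compact. Since $\rho$ is a submersion, $\rho(B(q,\varepsilon))$ is a neighbourhood of $\rho_0$. Hence, for large $k$, some isometry maps $q_k$ into $B(q,\varepsilon)$, and all later terms lie within distance $\varepsilon$ of $q_k$. That isometry maps the tail of the sequence into $\bar B(q,2\varepsilon)$, so the sequence converges.
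\end{proof}

\end{document}
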